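\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On smooth proper threefolds]{On smooth proper threefolds without smooth projective models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Chow's lemma for threefolds over a field $k$ can be made to preserve smoothness if and only if $k$ is perfect. Over every imperfect field we construct a smooth proper rational threefold which is not the image of any smooth projective variety. We also construct a smooth proper algebraic space of dimension three which is not even stably birational to a smooth projective variety. The latter is a small resolution of a hypersurface with one inseparable node.
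\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Chow's lemma says that every proper variety, and more generally every proper integral algebraic space, is the image of a projective variety under a birational morphism \cite[IV.3.1]{Knu}. It is the standard way to pass from projective to proper varieties. One often needs the \emph{smooth} Chow lemma, which asks for the projective variety to be smooth whenever the given one is.

In characteristic zero this follows from Hironaka's resolution of singularities \cite{Hir}, and its analytic counterpart is a theorem of Moishezon \cite{Moi}. In dimension at most two there is nothing to prove, since smooth proper curves and surfaces are projective. For threefolds over perfect fields it follows from the work of Cossart and Piltant \cite{CP}. Over an imperfect field, resolution of singularities only gives a regular variety. The alterations of de Jong \cite{dJ} are likewise only regular, and to make them smooth one extends the ground field. It is classical that some function fields over imperfect fields have no smooth proper model at all. The question here is different, because a smooth proper model is given and only projectivity is missing.

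In this paper we show that the smooth Chow lemma is false over every imperfect field $k$. Let $p$ be the characteristic of $k$, and let $a\in k\setminus k^p$. We give two examples.

The first is a version of Hironaka's non-projective threefold, in which the two curves to be blown up meet at inseparable points. It is a smooth proper rational variety, and no smooth projective variety of any dimension maps onto it.

The second example starts from a general hypersurface $Y$ of large degree in an abelian fourfold, with one singular point $P$ at which its equation is
$$
uv-w(w-t)+(\text{terms of order at least three in }u,v,w,t),\qquad t=z^p-a.
$$
The hypersurface $Y$ has two small resolutions $X^+$ and $X^-$, which are smooth proper algebraic spaces over $k$. Our main result, Theorem \ref{main}, is that they are not stably birational to any smooth projective variety, and not birational to any smooth proper variety. Together with \cite{CP}, the two examples settle the problem for threefolds over all fields, see Corollary \ref{iff}. We do not settle it over perfect fields in dimension four or more.

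The underlying constructions are classical. Hironaka's threefold and its relative with a numerically trivial curve are described in \cite[Appendix B, 3.4.1 and 3.4.2]{Har}, and the two small resolutions of a node are due to Atiyah \cite{Ati}. Simultaneous resolutions of families of surfaces are known to lead outside projective geometry, see \cite{Art,Mat}. Our point is that over an imperfect field the zero locus of $t$ stays regular on \emph{every} smooth variety that maps to $Y$. It therefore behaves like the special fibre of a smooth family, and no modification can create a new divisor inside it.

Section \ref{background} contains this observation and a positivity lemma. The rational threefold is treated in Section \ref{rational}. In Section \ref{nodal} we construct $Y$ and its small resolutions, and in Section \ref{bir} we prove the main result. Section \ref{comments} lists what remains open. Two technical statements are proved in the appendices.

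\section{Background: smooth varieties over imperfect fields}\label{background}
A variety is a geometrically integral separated scheme of finite type over a field. Algebraic spaces are also assumed to be geometrically integral, separated and of finite type. Two of them, $X$ and $X'$, are \emph{stably birational} if $X\times\PP^m$ is birational to $X'\times\PP^n$ for some $m,n$. Unless stated otherwise, $k$ is an imperfect field of characteristic $p$ and $a\in k\setminus k^p$. In particular, $k$ is infinite. Smooth always means smooth over $k$.

\subsection{The divisor $z^p=a$}
The following is a form of the standard fact that smoothness is geometric regularity.

\begin{lemma}\label{regular}
Let $V$ be a smooth $k$-scheme, let $z\in\OO(V)$, and put $t=z^p-a$. Then $t\notin\mm_x^2$ for every $x\in V$. Consequently, the zero scheme of $t$ is a regular Cartier divisor, possibly empty.
\end{lemma}

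\begin{proof}
We may assume that $t\in\mm_x$. Put $k'=k(a^{1/p})$ and $s=z-a^{1/p}$. Then
$$
\OO_{V,x}\otimes_kk'=\OO_{V,x}[s]/(s^p-t).
$$
This is a local ring with maximal ideal $(\mm_x,s)$, and it has the same dimension and residue field as $\OO_{V,x}$. It is regular, because $V_{k'}$ is smooth over $k'$. If $t$ were in $\mm_x^2$, its embedding dimension would be $\dim\OO_{V,x}+1$, a contradiction.
\end{proof}

\begin{proposition}\label{nodivisor}
Let $Y$ be a variety of dimension $n$, let $z\in\OO(Y)$, and let $Z$ be a closed subset of $\{z^p=a\}$ with $\dim Z\leq n-2$. Let $f:V\to Y$ be a proper surjective morphism from a smooth connected $k$-scheme. Then $f^{-1}(Z)$ has codimension at least two in $V$.
\end{proposition}

\begin{proof}
Let $V\stackrel{g}{\to}\overline Y\to Y$ be the Stein factorization. The scheme $\overline Y$ is integral of dimension $n$ and finite over $Y$, and $g$ is surjective with connected fibres. Denote by $T\subset V$ and $\overline T\subset\overline Y$ the zero schemes of $t=z^p-a$. The function $t$ is nonzero by Lemma \ref{regular}, so $\overline T$ has pure dimension $n-1$.

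By the same lemma $T$ is regular, so its irreducible components are pairwise disjoint. Since the fibres of $g$ are connected, the images of these components are pairwise disjoint as well. They are closed and cover $\overline T$. Hence each of them is open in $\overline T$ and has dimension $n-1$. It follows that no component of $T$ maps into $Z$. Thus $f^{-1}(Z)$ is nowhere dense in the divisor $T$.
\end{proof}

\subsection{Projective covers and positivity}
A projective cover of a non-projective threefold usually has divisors lying over the curves that obstruct projectivity. The next lemma shows that such divisors are unavoidable.

\begin{lemma}\label{positive}
Let $X$ be a smooth proper algebraic space of dimension three, and let $C_1,\ldots,C_m\subset X$ be closed integral curves. Let $f:V\to X$ be a surjective morphism from an integral projective $k$-scheme, such that each $f^{-1}(C_i)$ has codimension at least two. Then there is a divisor $D$ on $X$ with $D\cdot C_i>0$ for all $i$.
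\end{lemma}

\begin{proof}
Write $\dim V=r+3$. All fibres of $f$ have dimension at least $r$, so $f^{-1}(C_i)$ has dimension exactly $r+1$. Embed $V$ in a projective space, and let $\Sigma$ be its intersection with $r+1$ general hyperplanes defined over $k$. Then $\Sigma$ has pure dimension two, and each $\Sigma\cap f^{-1}(C_i)$ is finite and nonempty.

A point of $\Sigma\cap f^{-1}(C_i)$ is isolated in its fibre of $\Sigma\to X$. Therefore every component of $\Sigma$ through such a point has two-dimensional image. Let $D$ be the union of these images, taken over all such points and all $i$. It is an effective Cartier divisor, since $X$ is regular. Its intersection with $C_i$ is the finite nonempty set $f(\Sigma\cap f^{-1}(C_i))$.
\end{proof}

\section{A rational threefold with no smooth projective cover}\label{rational}
Consider $(\PP^1)^3$ with affine coordinates $x,y,z$, as a family of surfaces over the $z$-line. Put $b=a+1$, so that $b\notin k^p$. Let $\Gamma_1$ and $\Gamma_2$ be the sections of this family given by
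$$
\Gamma_1:\ x=y=0,\qquad \Gamma_2:\ x=0,\ \ y=(z^p-a)(z^p-b).
$$
They meet exactly over the two closed points $\alpha=\{z^p=a\}$ and $\beta=\{z^p=b\}$ of $\PP^1$.

\begin{definition}
Over $\PP^1\setminus\beta$, blow up $\Gamma_1$ and then the strict transform of $\Gamma_2$. Over $\PP^1\setminus\alpha$, blow up $\Gamma_2$ and then the strict transform of $\Gamma_1$. The results agree over $\PP^1\setminus\{\alpha,\beta\}$, where the two curves are disjoint. Denote by $X_0$ the scheme obtained by gluing them.
\end{definition}

\begin{theorem}\label{cover}
The scheme $X_0$ has the following properties.

(1) It is a smooth proper rational variety of dimension three.

(2) There is no surjective morphism from a smooth projective $k$-scheme to $X_0$.
\end{theorem}

\begin{proof}
(1) The strict transform of a section is a section. So at each step we blow up a section of a smooth proper family of surfaces, and $z:X_0\to\PP^1$ is smooth and proper. By construction $X_0$ is birational to $(\PP^1)^3$.

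(2) Let $M$ be a line bundle on $X_0$. The generic fibre of $z$ is the blowup of $\PP^1\times\PP^1$ at two points. Let $d_i$ be the degree of $M$ on the exceptional curve that corresponds to $\Gamma_i$.

Blowing up a section of a smooth family commutes with base change. The fibre over $\alpha$ is therefore obtained by blowing up a point, and then a point of the first exceptional curve. Let $C_\alpha$ be the strict transform of the first exceptional curve, and let $e$ be the second exceptional curve. Over $\PP^1\setminus\beta$, the total transforms of the two exceptional divisors are Cartier divisors that contain no fibre of $z$, so they are flat. Their fibres over $\alpha$ are $C_\alpha+e$ and $e$. Hence $M$ has degree $d_1-d_2$ on $C_\alpha$ over the residue field of $\alpha$. In the same way it has degree $d_2-d_1$ on the analogous curve $C_\beta$. Both residue fields have degree $p$ over $k$, so
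\begin{equation}\label{null}
M\cdot C_\alpha+M\cdot C_\beta=0\qquad\text{for all }M.
\end{equation}

Suppose that $f:V\to X_0$ is surjective, with $V$ smooth and projective. We may assume that $V$ is connected. Apply Proposition \ref{nodivisor} over the open set $z\neq\infty$, once with $a$ and once with $b$. It shows that $f^{-1}(C_\alpha)$ and $f^{-1}(C_\beta)$ have codimension at least two. Lemma \ref{positive} then contradicts \eqref{null}.
\end{proof}

\begin{remark}\label{separable}
If $L/k$ is a separable extension, then $a\notin L^p$, so the theorem holds for $(X_0)_L$. Thus an inseparable extension of the ground field may be needed to obtain a smooth projective alteration, even of a smooth proper rational variety.
\end{remark}

\section{A hypersurface with an inseparable node and its small resolutions}\label{nodal}
The variety $X_0$ is still birational to a smooth projective variety. To rule this out, we place the obstruction inside an abelian variety.

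\subsection{The hypersurface}
Let $A$ be an abelian fourfold over $k$, for instance a power of an elliptic curve. Choose an \'etale morphism $(u,v,w,z)$ from a nonempty open subset of $A$ to $\mathbb A^4$. The points $(c_1,c_2,c_3,a^{1/p})$ with $c_i\in k$ and $a\in k\setminus k^p$ form a product of infinite sets, so one of them lies in the image. We fix this $a$ and translate $u,v,w$ so that $c_1=c_2=c_3=0$. We obtain a closed point $P\in A$ with
$$
\mm_P=(u,v,w,t),\qquad t=z^p-a.
$$
The differentials $du,dv,dw,dz$ are linearly independent at $P$, while $dt=0$. Denote by $K$ the residue field of $P$.

Let $H$ be a very ample line bundle on $A$, trivialized near $P$. Consider the sections of $H^n$ whose image in $\OO_{A,P}/\mm_P^3$ is a $k$-multiple of $uv-w(w-t)$. For $n\gg0$, the map $H^0(A,H^n)\to\OO_{A,P}/\mm_P^3$ is surjective, and its kernel defines an immersion of $A\setminus P$. By Bertini's theorem over the infinite field $k$, there is a section $F$ with
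\begin{equation}\label{jet}
F\equiv uv-w(w-t)\pmod{\mm_P^3}
\end{equation}
whose zero scheme $Y$ is smooth away from $P$. The ample divisor $Y$ is geometrically connected. It is geometrically normal by Serre's criterion, so it is a normal projective variety.

\subsection{The small resolutions}
By Lemma \ref{morse}, there is an affine \'etale neighbourhood $(A',P')$ of $(A,P)$ with the following properties. The point $P'$ is the only point over $P$, it has residue field $K$, and its ideal is generated by four functions $y_{ij}$ with
\begin{equation}\label{matrix}
F=y_{11}y_{22}-y_{12}y_{21},\qquad
\begin{pmatrix}y_{11}&y_{12}\\y_{21}&y_{22}\end{pmatrix}\equiv
\begin{pmatrix}u&w\\w-t&v\end{pmatrix}\pmod{\mm_{P'}^2}.
\end{equation}
After shrinking $A'$ we may assume that $Y'=Y\times_AA'$ is integral. Define closed subschemes of $A'\times\PP^1$ by
$$
Z^+:\ \left\{\begin{array}{l}s_1y_{12}=s_2y_{11}\\ s_1y_{22}=s_2y_{21}\end{array}\right.
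\qquad\qquad
Z^-:\ \left\{\begin{array}{l}s_1y_{21}=s_2y_{11}\\ s_1y_{22}=s_2y_{12}.\end{array}\right.
$$
Both map to $Y'$. These maps are isomorphisms over $Y'\setminus P'$, where the matrix $(y_{ij})$ has rank one. Their fibres over $P'$ are curves $C^\pm\cong\PP^1_K$.

The schemes $Y'$ and $Y\setminus P$ form an \'etale cover of $Y$. The diagonal is open and closed in $Y'\times_YY'$, and its complement lies over $Y\setminus P$. So $Z^\pm$ and $Y\setminus P$ carry an evident descent datum, and they glue to algebraic spaces $X^\pm$ over $Y$.

\begin{theorem}\label{construction}
For $n\gg0$ the following hold.

(1) The algebraic spaces $X^\pm$ are smooth and proper. The morphisms $X^\pm\to Y$ contract $C^\pm$ to $P$ and are isomorphisms elsewhere.

(2) Over $Y'$, they are the blowups of the ideals $I^+=(y_{11},y_{12})$ and $I^-=(y_{11},y_{21})$.

(3) Every line bundle on $X^\pm$ has degree zero on $C^\pm$.
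\end{theorem}

\begin{proof}
(1) Properness over $Y$ can be checked on the \'etale cover, so only smoothness along $C^\pm$ needs proof. At $P'$ we have $dy_{11}=du$, $dy_{22}=dv$ and $dy_{12}=dy_{21}=dw$. For either sign, the differentials of the two equations at a point $(s_1:s_2)$ of $C^\pm$ are therefore
$$
s_1\,dw-s_2\,du\qquad\text{and}\qquad s_1\,dv-s_2\,dw.
$$
These are linearly independent for all $(s_1:s_2)$. By the Jacobian criterion, $Z^\pm$ is smooth of pure dimension three.

(2) By (1), the complement of $C^+$ is dense in $Z^+$. Thus $Z^+$ is the closure of the graph of $(y_{11}:y_{12})$, which is the blowup of $I^+$. The case of $Z^-$ is the same.

(3) We pass to an ample divisor in a blowup of the ambient space and use a Lefschetz theorem, as is done for complex nodal threefolds in \cite[Remark 4.5]{BN}. Let $\pi:\tilde A\to A$ be the blowup of the closed point $P$, with exceptional divisor $E\cong\PP^3_K$. The scheme $\tilde A$ is regular, although it is not smooth. The effective divisor $\tilde Y=\pi^*Y-2E$ is ample for $n\gg0$. It meets $E$ in the quadric
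$$
Q=\{y_{11}y_{22}=y_{12}y_{21}\}\cong\PP^1_K\times_K\PP^1_K.
$$
Divide the matrix $(y_{ij})$ by a local equation of $E$. The result has determinant zero and nowhere vanishes on $\tilde Y\times_YY'$. Its rows and columns define morphisms $\tilde Y\to X^\pm$, which restrict to the two projections $Q\to C^\pm$.

Let $M$ be a line bundle on $X^+$ or $X^-$, of degree $d$ over $K$ on the exceptional curve. Its pullback $\tilde M$ to $\tilde Y$ has degree $d$ on one ruling of $Q$ and degree $0$ on the other.

Since $\tilde A$ is regular, it is a local complete intersection over $k$. The same then holds for $\tilde A_{\bar k}$. By Proposition \ref{lefschetz}, the $\ell$-adic first Chern class of $\tilde M$ on $\tilde Y_{\bar k}$ is the restriction of a class on $\tilde A_{\bar k}$. Choose a $k$-embedding of $K$ in $\bar k$. The resulting morphism $Q\otimes_K\bar k\to\tilde A_{\bar k}$ factors both through $\tilde Y_{\bar k}$ and through $E\otimes_K\bar k=\PP^3_{\bar k}$. So the class of $\tilde M$ on $Q\otimes_K\bar k$ is a multiple of the hyperplane class. It has the same degree on both rulings, and $d=0$.
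\end{proof}

\section{Birational models of $X^\pm$}\label{bir}
Over $\mathbb C$ one would now blow up $C^\pm$ to obtain a smooth projective variety. Here every smooth model of $Y$ is forced to map to one of the two small resolutions, without any divisor over the exceptional curve.

\begin{proposition}\label{lift}
Let $V$ be a smooth proper variety, and let $f:V\dashrightarrow Y$ be a dominant rational map such that $k(Y)$ is algebraically closed in $k(V)$. Then $f$ is a morphism, $f^{-1}(P)$ has codimension at least two, and $f$ lifts to a morphism to $X^+$ or to $X^-$.
\end{proposition}

\begin{proof}
By Weil's extension theorem, a rational map from a smooth variety to an abelian variety is a morphism \cite[Theorem 3.1]{Mil}. Since $Y$ is closed in $A$, the map $f$ is a surjective morphism. As $Y$ is normal and $k(Y)$ is algebraically closed in $k(V)$, we have $f_*\OO_V=\OO_Y$. Hence the fibre $\Phi=f^{-1}(P)$ is connected. It has codimension at least two by Proposition \ref{nodivisor}, applied over a neighbourhood of $P$.

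Put $V'=V\times_YY'$. This is a smooth $k$-scheme, each component of which dominates $Y'$, and its fibre over $P'$ is $\Phi$. Let $x\in\Phi$ and $R=\OO_{V',x}$. The images of the $y_{ij}$ in $R$ are nonzero, and they form a matrix of rank one. Since $R$ is factorial, we can write
$$
y_{ij}=\xi_i\eta_j,\qquad \xi_1,\xi_2,\eta_1,\eta_2\in R.
$$
The function $t$ lies in the ideal of $P'$, which is generated by the $y_{ij}$. If all $\xi_i$ and $\eta_j$ were in $\mm_x$, then $t$ would be in $\mm_x^2$, contrary to Lemma \ref{regular}. So one of them is a unit. If some $\eta_j$ is a unit, then $I^+R=(\xi_1)$. If some $\xi_i$ is a unit, then $I^-R=(\eta_1)$. Thus at least one of the ideals $I^\pm R$ is invertible.

They cannot both be invertible. Indeed, the relation $y_{12}y_{21}=y_{11}y_{22}$ gives
$$
I^+I^-=y_{11}\cdot(y_{11},y_{12},y_{21},y_{22}).
$$
If both were invertible, the ideal of $P'$ would generate a principal ideal of $R$, and $\Phi$ would contain a divisor.

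The open sets on which $I^+$ and $I^-$ become invertible therefore partition $\Phi$. Since $\Phi$ is connected, it lies in one of them, say the first. Away from $P'$ the ideal $I^+$ is already invertible on $Y'$, so $I^+\OO_{V'}$ is invertible everywhere. By Theorem \ref{construction}(2), the morphism $V'\to Y'$ lifts to $Z^+$. This lift and the restriction of $f$ to $V\setminus\Phi$ are compatible with the descent datum. They glue to a morphism $V\to X^+$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be an imperfect field, and let $X$ be either of the smooth proper algebraic spaces $X^\pm$.

(1) There is no smooth projective variety $V$ over $k$ whose function field contains $k(X)$ as an algebraically closed subfield. In particular, $X$ is not stably birational to a smooth projective variety.

(2) The space $X$ is not birational to any smooth proper variety.
\end{theorem}

\begin{proof}
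In both parts, suppose that such a variety $V$ exists. Since $k(X)=k(Y)$, Proposition \ref{lift} applies. The two signs play the same role, so we may assume that we have a surjective morphism $g:V\to X^+$ for which $g^{-1}(C^+)$ has codimension at least two.

(1) If $V$ is projective, Lemma \ref{positive} gives a divisor $D$ on $X^+$ with $D\cdot C^+>0$. This contradicts Theorem \ref{construction}(3). If $X\times\PP^m$ were birational to $V_0\times\PP^n$ with $V_0$ smooth and projective, we could take $V=V_0\times\PP^n$.

(2) Now $g$ is birational and $\dim g^{-1}(C^+)\leq1$. So the fibre of $g$ over the generic point of $C^+$ is finite. By Zariski's main theorem, $g$ is an isomorphism over a neighbourhood of that point. Hence some affine open subscheme $N\subset X^+$ meets $C^+$. Choose a function on $N$ which vanishes at a closed point of $N\cap C^+$, but not on all of $N\cap C^+$. The closure of its zero divisor meets $C^+$ and does not contain it. This again contradicts Theorem \ref{construction}(3).
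\end{proof}

We can now describe the situation for threefolds over an arbitrary field.

\begin{corollary}\label{iff}
For any field $k$ the following are equivalent.

(1) The field $k$ is perfect.

(2) Every smooth proper variety of dimension three over $k$ receives a birational morphism from a smooth projective variety.

(3) Every smooth proper variety of dimension three over $k$ receives a surjective morphism from a smooth projective variety.

(4) Every smooth proper algebraic space of dimension three over $k$ is birational to a smooth projective variety.

(5) Every smooth proper algebraic space of dimension three over $k$ is stably birational to a smooth projective variety.

If $k$ is imperfect, the analogues of (2)--(5) fail in every dimension at least three.
\end{corollary}

\begin{proof}
Let $k$ be perfect, and let $X$ be a smooth proper algebraic space of dimension three. Chow's lemma gives a birational morphism to $X$ from a projective threefold. A projective threefold over a perfect field receives a projective birational morphism from a regular one, by \cite{Hir} in characteristic zero and by \cite{CP} in positive characteristic. Regular varieties over $k$ are smooth. So (1) implies all the other statements.

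If $k$ is imperfect and $d\geq3$, then $X_0\times\PP^{d-3}$ violates (2) and (3) by Theorem \ref{cover}. Likewise $X^+\times\PP^{d-3}$ violates (4) and (5) by Theorem \ref{main}.
\end{proof}

\section{Comments}\label{comments}
\subsection{Families over an algebraically closed field.}
Take $k=\overline{\FF}_p(a)$, with $a$ transcendental. Then $X_0$ spreads out to a smooth proper family of rational threefolds over an open subset $B$ of the affine line. By Remark \ref{separable}, there is no nonempty \'etale $B'\to B$ over which this family is the image of a smooth projective family. Every closed fibre is nevertheless the image of a smooth projective threefold. In characteristic zero, generic smoothness excludes such behaviour.

\subsection{Remaining questions.}
Our arguments need the element $a$, and they say nothing about perfect fields. There the smooth Chow lemma in dimension four or more would follow from resolution of singularities by projective morphisms.

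Over imperfect fields, the spaces $X^\pm$ are not schemes, and the variety $X_0$ is rational. We do not know whether there is a smooth proper \emph{variety} that is not birational to any smooth projective variety.

\section{Appendix 1: Normal form of the node}
We use the following version of the Morse lemma. It holds in every characteristic, including two.

\begin{lemma}\label{morse}
Let $F\in\OO_{A,P}$ satisfy \eqref{jet}. Then there is an affine \'etale neighbourhood $(A',P')$ of $(A,P)$ such that $P'$ is the only point over $P$, has residue field $K$, and has ideal generated by four functions that satisfy \eqref{matrix}.
\end{lemma}

\begin{proof}
Put $x=(u,w,w-t,v)$ and $q_0(T)=T_1T_4-T_2T_3$. The entries of $x$ generate $\mm_P$. So every element of $\mm_P^3$ is the value at $x$ of a quadratic form with coefficients in $\mm_P$. Hence $F=q(x)$ for a quadratic form $q$ over $\OO_{A,P}$ with $q\equiv q_0\pmod{\mm_P}$.

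Consider the morphism $g\mapsto q_0\circ g$ from ${\rm GL}_4$ to the affine space of quadratic forms. Its differential at the identity sends a matrix $N$ to the form $b_0(T,NT)$, where $b_0$ is the polar bilinear form of $q_0$. This differential is surjective, because $b_0$ is nondegenerate and every quadratic form is $b(T,T)$ for some bilinear form $b$, not necessarily symmetric. So the morphism is smooth at the identity.

By Hensel's lemma there is a matrix $g$ over the henselization of $\OO_{A,P}$, congruent to the identity modulo the maximal ideal, with $q=q_0\circ g$. Put $(y_{11},y_{12},y_{21},y_{22})=gx$. These functions are defined on some \'etale neighbourhood of $P$ with residue field $K$, and shrinking it gives the remaining properties.
\end{proof}

\section{Appendix 2: A Lefschetz theorem}
The blowup $\tilde A$ becomes singular over $\bar k$. We therefore recall the form of the weak Lefschetz theorem that applies to it.

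\begin{proposition}\label{lefschetz}
Let $W$ be a projective scheme of pure dimension four over an algebraically closed field, and assume that $W$ is a local complete intersection. Let $D\subset W$ be an effective ample Cartier divisor, and let $\ell$ be a prime invertible in the field. Then the restriction map $H^2(W,\QQ_\ell)\to H^2(D,\QQ_\ell)$ is surjective.
\end{proposition}

\begin{proof}
The complement $U=W\setminus D$ is affine. On a local complete intersection of pure dimension $d$, the complex $\QQ_\ell[d]$ is perverse \cite[III, Lemma 6.5]{KW}. By Artin's vanishing theorem, a perverse sheaf on an affine scheme has no compactly supported cohomology in negative degrees \cite[\S4.1]{BBD}. Thus $H^3_c(U,\QQ_\ell)=0$, and the claim follows from the exact sequence
$$
H^2(W,\QQ_\ell)\to H^2(D,\QQ_\ell)\to H^3_c(U,\QQ_\ell).
$$
\end{proof}

\end{document}
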